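\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\lct}{\operatorname{lct}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Complements on surfaces via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every $\Rr$-complementary surface, projective or relative, has an $n$-complement with $n\leq 66$. This contains the explicit bound of J.~Liu. The proofs of Liu and of Loginov leave the non-exceptional case to Shokurov's inductive theorem. We show that Loginov's cyclic cover argument, applied to residues of logarithmic forms, covers all cases. Neither the inductive theorem nor the log minimal model program is needed.
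\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\Cc$.

Boundedness of complements goes back to Shokurov for surfaces \cite{Sho00}, and is due to Birkar for Fano type varieties of any dimension \cite{Bir19}. Liu \cite[Theorem 1.1]{Liu23} found the first explicit bound for all $\Rr$-complementary surfaces, namely $n\leq 192\cdot 84^{128\cdot 42^5}$. For exceptional surfaces he combined Koll\'ar's gap theorem, the Alexeev--Mori bound, Kodaira's canonical bundle formula and effective base point freeness. Loginov \cite[Theorem 1.1]{Log26} recently replaced that part by a short argument with a cyclic cover, and obtained $n\leq 66$ in the projective case. For non-exceptional surfaces, both authors rely on Shokurov's inductive theorem \cite[2.3]{Sho00}, whose proof is a case analysis of some forty pages in the arXiv version. Here we prove the whole statement without it.

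\begin{thm}\label{thm: main}
Every $\Rr$-complementary surface $X/Z\ni z$ admits an $n$-complement with $n\leq 66$. When $Z$ is a point, $h^0(X,-nK_X)>0$ for this $n$.
\end{thm}

The main point is to start from the right complement. We first minimize the dimension of a log canonical stratum on a log resolution (Definition \ref{defn: stratum}), and then minimize the index. We write $\varphi$ for Euler's function.

\begin{thm}\label{thm: minimal}
Let $X/Z\ni z$ be an $\Rr$-complementary surface, with $z$ a closed point. Let $k$ be the least dimension of a stratum of a complement. Let $n$ be the least positive integer such that some $n$-complement has a stratum of dimension $k$.
\begin{enumerate}
\item If $k\leq 1$, then $n\in\{1,2,3,4,6\}$.
\item If $k=2$, then $Z$ is a point and $\varphi(n)\leq 22$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor: alpha}
Let $X$ be a projective lc surface such that $-K_X$ is $\Qq$-linearly equivalent to a nonzero effective divisor. Then Tian's $\alpha$-invariant of $X$ is at most $66$.
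\end{cor}

The two parts of Theorem \ref{thm: minimal} have a common proof. The chosen complement defines a cyclic cover of degree $n$ with a logarithmic $2$-form, on which the deck group acts by a faithful character. A form with another character and with nonzero residue along the stratum would give a complement of smaller index. So the residues carry a single character. Since they lie in a rational Hodge structure, this bounds $\varphi(n)$.

The bounds themselves are not new. Part (1) recovers Shokurov's indices. Part (2), and the idea of using the minimality of $n$ to exclude eigenforms on the cover, are due to Loginov \cite[Lemmas 2.4 and 3.1]{Log26}. Our contribution is the extension of this idea to non-klt and relative complements, where it replaces the inductive theorem. Lemma \ref{lem: meet} is a version of a connectedness theorem of Ambro \cite[\S 6]{Amb14}. Roots of unity acting on the cohomology of lc strata were used by Ishii \cite{Ish00} and Fujino \cite{Fuj01} to bound indices of lc singularities. The number $k$ is known as the coregularity. For complements on Fano varieties of small coregularity, see \cite{FFMP22}.

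\section{Preliminaries}

For singularities of pairs we follow \cite{KM98}.

\begin{defn}
A \emph{surface} $X/Z\ni z$ is a projective morphism $\pi\colon X\to Z$ of normal varieties with $\dim X=2$ and $\pi_*\Oo_X=\Oo_Z$, together with a point $z\in Z$. ``Near $z$'' means over a neighborhood of $z$. The surface is \emph{$\Rr$-complementary} if there is an $\Rr$-divisor $\Theta$ such that, near $z$, we have $\Theta\geq 0$, the pair $(X,\Theta)$ is lc, and $K_X+\Theta\sim_{\Rr}0$. If moreover $n(K_X+\Theta)\sim 0$ near $z$, then $\Theta$ is an \emph{$n$-complement}. A \emph{complement} is an $n$-complement for some $n$.
\end{defn}

We may replace $z$ by a general closed point of its closure, since every neighborhood of that point contains $z$. After shrinking $Z$ and compactifying, we may also assume that $X$ and $Z$ are projective. We make both assumptions from now on. For a model $Y\to X$ we denote the map to $Z$ again by $\pi$, and its fiber over $z$ by $Y_z$. This fiber is connected.

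Fix a nonzero rational $2$-form $\eta$ on $X$, and put $K_Y=\dv_Y\eta$ on every model $Y$.

\begin{defn}\label{defn: stratum}
An \emph{anticanonical divisor of level $n$} is a divisor
$$\Theta=\tfrac1n\dv_X f-K_X,\qquad f\in\Cc(X)^*.$$
Its crepant pullback to $Y$ is $\Theta_Y=\frac1n\dv_Y f-K_Y$. A \emph{log resolution} of $\Theta$ is a smooth projective model $Y\to X$ on which $\Supp\Theta_Y$ is snc. A \emph{stratum} of $\Theta$ is a subvariety $P$ of a log resolution $Y$ that meets $Y_z$ and is one of the following:
\begin{itemize}
\item the surface $Y$ itself;
\item a component of $\Theta_Y$ with coefficient $1$;
\item an intersection point of two such components.
\end{itemize}
\end{defn}

Every $n$-complement agrees near $z$ with an anticanonical divisor of level $n$, and we always take it in this form. An anticanonical divisor $\Theta$ is a complement exactly when it is effective near $z$ and, on a log resolution, all components of $\Theta_Y$ that meet $Y_z$ have coefficient at most $1$. Rational convex combinations of anticanonical divisors are anticanonical.

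\begin{lem}\label{lem: rational}
An $\Rr$-complementary surface has a complement.
\end{lem}
\begin{proof}
Write $\Theta=\sum c_i\dv f_i-K_X$ near $z$, with $c_i\in\Rr$. Fix a resolution on which the divisors of $\eta$ and of the $f_i$ together have snc support. Being effective and lc near $z$ then amounts to finitely many rational linear inequalities in the $c_i$. These have a real solution, hence a rational one.
\end{proof}

Besides the classical theory of smooth surfaces, we use two general results from Hodge theory.

\begin{thm}[{Injectivity; \cite[Theorem 2.3]{Amb14}, in the relative form of \cite[\S 6]{Fuj17}}]\label{thm: injectivity}
Let $Y$ be a smooth variety, proper over an affine variety. Let $\Delta$ be a $\Qq$-divisor with snc support and coefficients in $[0,1]$, and let $L$ be an integral divisor with $L\sim_{\Qq}K_Y+\Delta$. Then $H^1(Y,L)\to H^1(Y,L+M)$ is injective for every effective integral divisor $M$ with $\Supp M\subset\Supp\Delta$.
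\end{thm}

\begin{thm}[{\cite[2.3.5, \S 3.2]{Del71}, \cite[Chapter 4]{PS08}}]\label{thm: hodge}
Let $W$ be smooth and projective of pure dimension $d$, let $D$ be a reduced snc divisor on $W$, and put $U=W\setminus D$.
\begin{enumerate}
\item $H^d(U,\Qq)$ has a functorial mixed Hodge structure with $F^dH^d(U,\Cc)=H^0(W,K_W+D)$. If $d=0$, its type is $(0,0)$. If $d=1$, its types are among $(1,0)$, $(0,1)$ and $(1,1)$.
\item For a union $S$ of components of $D$, the residue map
$$H^d(U,\Qq)\to H^{d-1}(S\setminus\Sing D,\Qq)(-1)$$
is a morphism of mixed Hodge structures. On $F^d$ it is the Poincar\'e residue.
\item A morphism of mixed Hodge structures is strict for the filtration $F$, and its image is a mixed Hodge substructure.
\end{enumerate}
\end{thm}

\section{Minimal complements}

In Sections 3--5, $X/Z\ni z$, $k$ and $n$ are as in Theorem \ref{thm: minimal}. The integers $k$ and $n$ exist by Lemma \ref{lem: rational}.

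\subsection{A criterion for log canonicity}

\begin{lem}[{cf. \cite[\S 6]{Amb14}}]\label{lem: meet}
Let $\Theta$ be an anticanonical divisor that is effective near $z$, and let $P\subset Y$ be a stratum of $\Theta$. Let $N$ be the union of the components of $\Theta_Y$ with coefficient $>1$. If $N$ meets $Y_z$, then $N$ meets $P\cap Y_z$.
\end{lem}
\begin{proof}
Suppose not. Then $P\neq Y$. If $P$ is a point, blow it up. The exceptional curve has coefficient $1$ and misses $N$. So we may assume that $P$ is a curve. Shrink $Z$ to an affine neighborhood of $z$ over which $\Theta\geq0$ and $P\cap N=\emptyset$.

There is a unique integral divisor $L$ supported in $\Supp\Theta_Y$ such that $\Delta:=\Theta_Y+L$ has coefficient in $(0,1]$ along every component of $\Theta_Y$. Write $L=A-M$, with $A,M\geq0$ having no common component. Then $\Supp M=N$. The components of $A$ have negative coefficient in $\Theta_Y$, so they are exceptional over $X$ and different from $P$.

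We have $A-M-P\sim_{\Qq}K_Y+(\Delta-P)$, and $\Supp(\Delta-P)$ contains $N$. By Theorem \ref{thm: injectivity}, the restriction map
$$H^0(Y,A-P)\to H^0(M,\Oo_M(A-P))=H^0(M,\Oo_M(A))$$
is surjective. So there is $g\in H^0(Y,A-P)$ with $g-1\in H^0(Y,A-M)$. Since $A$ is exceptional over $X$, we have $H^0(Y,A)=H^0(Z,\Oo_Z)$, so $g$ is a regular function on $Z$. Its pullback is $0$ on $P$ and $1$ on $N$. Both $P$ and $N$ meet $Y_z$, a contradiction.
\end{proof}

\begin{lem}\label{lem: lc}
Let $\Theta$ be a complement with a stratum $P\subset Y$ of dimension $k$. Let $\Theta'$ be an anticanonical divisor that is effective near $z$. Assume that $\Theta'_Y=\Theta_Y$ in a neighborhood of the generic point of $P$. Then $\Theta'$ is a complement with a stratum of dimension $k$.
\end{lem}
\begin{proof}
Blowing up away from the generic point of $P$, we may assume that $\Supp\Theta_Y\cup\Supp\Theta'_Y$ is snc. Then $P$ is a stratum of $\Theta^t:=(1-t)\Theta+t\Theta'$ for every rational $t\in[0,1]$.

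Suppose that $\Theta'$ is not lc near $z$. Let $s\in[0,1)$ be the largest number such that $\Theta^s$ is lc near $z$. It is rational, so $\Theta^s$ is a complement. Take a rational $t$ slightly larger than $s$. By Lemma \ref{lem: meet}, some component $E$ of $\Theta^t_Y$ with coefficient $>1$ meets $P\cap Y_z$. Since $t$ is close to $s$, the coefficient of $E$ in $\Theta^s_Y$ is $1$. Also $P\not\subset E$, because the coefficient of a curve containing $P$ does not depend on $t$. Hence $k\geq 1$, and a component of $P\cap E$ is a stratum of $\Theta^s$ of dimension $k-1$. This contradicts the definition of $k$.
\end{proof}

\subsection{The cyclic cover}

Fix an $n$-complement $\Theta=\frac1n\dv f-K_X$ with a stratum $P\subset Y$ of dimension $k$.

We may assume that $(Y,\Theta_Y)$ is sub-lc everywhere, and not only near $z$. There is nothing to do if $Z$ is a point. Otherwise, let $\Theta_Y^{>1}$ be the part of $\Theta_Y$ with coefficients $>1$. It misses $Y_z$, so there is an effective very ample divisor $H\not\ni z$ on $Z$ with $\pi^*H\geq n\Theta_Y^{>1}$. Take a general $H'\in|H|$ and multiply $f$ by a function with divisor $H'-H$. Nothing changes near $z$. The new $\Theta_Y$ is bounded above by the old $\Theta_Y-\Theta_Y^{>1}+\frac1n\pi^*H'$, which is sub-lc by Bertini's theorem. Blowing up away from $Y_z$ makes $Y$ a log resolution again.

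By the minimality of $n$, the function $f$ is not a $p$-th power for any prime $p\mid n$. Hence $u=\sqrt[n]{f}$ generates a cyclic extension of $\Cc(X)$ of degree $n$. Let $\zeta$ be a primitive $n$-th root of unity, and let $\sigma$ be the deck transformation with $\sigma^*u=\zeta^{-1}u$.

The normalization of $Y$ in $\Cc(X)(u)$ is \'etale over the open set where $\Theta_Y$ is integral. This set contains the generic point of $P$. Take a $\sigma$-equivariant projective resolution $W$ of the normalization that is an isomorphism over this set, and on which the preimage of $\Supp\Theta_Y$ is snc. Let $\rho\colon W\to Y$ be the induced map.

The rational $2$-forms on $W$ with eigenvalue $\zeta^{j+1}$, for $0\leq j<n$, are the forms $h\eta/u^{j+1}$ with $h\in\Cc(X)$. Let $G$ be a prime divisor on $W$. Then $\ord_G$ restricts on $\Cc(X)$ to $e\cdot\ord_E$ for some prime divisor $E$ over $X$ and some integer $e\geq1$. Let $\theta_E\leq1$ be the coefficient of $E$ in the crepant pullback of $\Theta$. We have $\ord_G\eta=e\ord_E\eta+e-1$ and $\ord_Gu=e(\ord_E\eta+\theta_E)$. Therefore
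\begin{equation}\label{equ: order}
1+\ord_G\frac{h\eta}{u^{j+1}}=e\bigl(1+\ord_Eh-j\ord_E\eta-(j+1)\theta_E\bigr).
\end{equation}
In particular, $\omega:=\eta/u$ has at most simple poles, and it has a pole along $G$ exactly when $\theta_E=1$. Its polar divisor $D$ is $\sigma$-invariant. It is snc because it lies over $\Supp\Theta_Y$.

Let $\widetilde P$ be the union of the components of $\rho^{-1}(P)$ that dominate $P$. At its generic points $\rho$ is \'etale, so $\omega$ generates $\Oo_W(K_W+D)$ there. Let $\Res$ be the Poincar\'e residue along $\widetilde P$. For $k=2$ this is the identity. For $k=0$ it is the double residue, with the two branches ordered as on $Y$. In each case $\Res$ commutes with $\sigma^*$. Put
$$R:=\Res H^0(W,K_W+D).$$

\begin{prop}\label{prop: key}
Let $0\neq\omega'=h\eta/u^{j+1}\in H^0(W,K_W+D)$, where $0\leq j<n$.
\begin{enumerate}
\item The divisor $\dv_Xh-jK_X$ is effective near $z$.
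\item If $\Res\omega'\neq0$, then $j=0$.
\end{enumerate}
Consequently $R\neq0$, and $\sigma^*$ acts on $R$ as multiplication by $\zeta$.
\end{prop}
\begin{proof}
(1) Let $E$ be a prime divisor on $X$ that meets $X_z$, so that $0\leq\theta_E\leq1$. Let $c=\ord_Eh-j\ord_E\eta$, and choose $G$ above $E$. If $\theta_E<1$, then $\omega'$ is regular along $G$, and \eqref{equ: order} gives $c>(j+1)\theta_E-1\geq-1$. As $c$ is an integer, $c\geq 0$. If $\theta_E=1$, then $\omega'$ has at most a simple pole along $G$, and \eqref{equ: order} gives $c\geq j\geq0$.

(2) Suppose that $j\geq1$. By (1), the anticanonical divisor $\Theta':=\frac1j\dv_Xh-K_X$ of level $j$ is effective near $z$. Since $\Res\omega'\neq0$, the function $\omega'/\omega=h/u^j$ is a unit at some generic point of $\widetilde P$. Its $n$-th power is $h^n/f^j$, and
$$\dv_Y(h^n/f^j)=nj(\Theta'_Y-\Theta_Y).$$
So $\Theta'_Y=\Theta_Y$ in a neighborhood of the generic point of $P$. By Lemma \ref{lem: lc}, $\Theta'$ is a $j$-complement with a stratum of dimension $k$. This contradicts the minimality of $n$.

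The last assertion follows because $\Res\omega\neq0$ and $H^0(W,K_W+D)$ is spanned by eigenforms.
\end{proof}

\section{The non-exceptional case}

\begin{proof}[Proof of Theorem \ref{thm: minimal}(1)]
Put $\widetilde P^\circ=\widetilde P\setminus\Sing D$ if $k=1$, and $\widetilde P^\circ=\widetilde P$ if $k=0$. Apply Theorem \ref{thm: hodge}(2) once if $k=1$, and twice if $k=0$. We obtain a $\sigma$-equivariant morphism of mixed Hodge structures
$$H^2(W\setminus D,\Qq)\to H^k(\widetilde P^\circ,\Qq)(k-2)$$
that restricts to $\Res$ on $F^2$. Let $V$ be its image. By strictness, $F^2V_{\Cc}=R$.

By Theorem \ref{thm: hodge}(1), the types of $V$ are among $(2,1)$, $(1,2)$ and $(2,2)$. So $R$ surjects onto the weight $4$ quotient of $V_\Cc$, and the weight $3$ part is spanned by its intersections with $R$ and with $\overline R$. Hence
$$V_{\Cc}=R+\overline R.$$
By Proposition \ref{prop: key}, $\zeta$ is an eigenvalue of $\sigma^*$ on $V_\Cc$, and every eigenvalue is $\zeta$ or $\overline\zeta$. Since $\sigma^*$ acts on the rational vector space $V$, all primitive $n$-th roots of unity are eigenvalues. Thus $\varphi(n)\leq2$, that is, $n\in\{1,2,3,4,6\}$.
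\end{proof}

\section{The exceptional case}

The last paragraph of the following proof is taken from \cite[Lemma 3.1]{Log26}.

\begin{proof}[Proof of Theorem \ref{thm: minimal}(2)]
Suppose that $\dim Z>0$, and take a nonzero $g$ in the maximal ideal of $\Oo_{Z,z}$. Then $\Theta+2\dv_X(\pi^*g)$ is anticanonical and effective near $z$, but it is not lc near $z$. This contradicts Lemma \ref{lem: lc} with $P=Y$. So $Z$ is a point.

As $k=2$, the pair $(X,\Theta)$ is klt and $D=0$. By Proposition \ref{prop: key}, every holomorphic $2$-form on $W$ is $h\omega$ with $h$ regular on $X$. Hence $p_g(W)=1$.

It follows that $W$ has a unique smooth minimal model $W_0$, that $\sigma$ induces an automorphism of $W_0$, and that $K_{W_0}^2\geq0$. With $q=h^1(\Oo_{W_0})$, Noether's formula reads $12(2-q)=K_{W_0}^2+2-4q+b_2(W_0)$. So
$$b_2(W_0)=22-8q-K_{W_0}^2\leq22.$$
The operator $\sigma^*$ on $H^2(W_0,\Qq)$ has $\zeta$ as an eigenvalue, with eigenvector $[\omega]$. Therefore $\varphi(n)\leq22$.
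\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: main}]
As explained in Section 2, we may assume that $z$ is closed. By Theorem \ref{thm: minimal}, there is an $n$-complement $\Theta$ with $\varphi(n)\leq22$. The largest integer with this property is $66$. If $Z$ is a point, then $n\Theta\in|-nK_X|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: alpha}]
By definition, $\alpha(X)$ is the infimum of $\lct(X;\Gamma)$ over all effective $\Gamma\sim_\Qq-K_X$. If $\alpha(X)>1$, then $X$ is $\Rr$-complementary, so it has an $n$-complement $\Theta$ with $n\leq66$. Since $K_X\not\equiv0$, the integral divisor $n\Theta$ is nonzero. Hence $\alpha(X)\leq\lct(X;\Theta)\leq n$.
\end{proof}

\section{Further remarks}

\begin{rem}[Standard coefficients]
The proof also applies to an $\Rr$-complementary pair $(X/Z\ni z,B)$ whose coefficients lie in $\{1-\frac1m\mid m\geq1\}\cup\{1\}$. One considers only complements $\Theta\geq B$, and replaces ``effective'' by ``$\geq B$'' in Lemma \ref{lem: lc}. Proposition \ref{prop: key}(1) then becomes $\dv_Xh-jK_X\geq jB$ near $z$. Indeed, let $b$ be the coefficient of $E$ in $B$. If $\theta_E<1$, then $c\geq\lfloor(j+1)\theta_E\rfloor\geq\lfloor(j+1)b\rfloor\geq jb$. If $\theta_E=1$, then $c\geq j\geq jb$. For such pairs the bound $66$ is attained \cite[Theorem 1.1]{Log26}. We make no claim of optimality for $B=0$.
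\end{rem}

\begin{rem}[Results that are bypassed]
The proof needs no bound on the singularities, the Picard number or the Cartier index of $X$, and it gives none. In particular, we neither use nor reprove the discrepancy bound \cite[Theorem 1.2]{Liu23}, which is the main step in Liu's proof. Shokurov's inductive theorem also allows non-standard coefficients, which we do not treat.
\end{rem}

\end{document}
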